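\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\p{{\mathfrak p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Lawful elliptic curves and elements of norm $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose you are handed an elliptic curve $E$ over a non-Archimedean local
field and asked for a quadratic extension over which its root number
is $-1$. With good reduction there is none. With an odd conductor
exponent, as for
$$
  E:\quad y^2=x^3-x \qquad\qquad(\text{over }\Q_2,\text{ conductor }2^5),
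$$
the unramified extension works. In general, T.~and V.~Dokchitser \cite{DD}
showed that the task can be done exactly when Galois acts on the Tate
module through a non-abelian group. From this they deduced which curves
over number fields have the same root number for all quadratic twists.

Their proof relies on the root number formulae of Rohrlich \cite{RohG} and
Kobayashi \cite{Kob} in odd residue characteristic. In residue
characteristic 2 it passes through the local Langlands correspondence and
quotes a theorem of Waldspurger on $\PGL_2$ (\cite{Wal} Prop.~16)%
\footnote{Formulae for individual root numbers in residue characteristic 2
are given in \cite{Root2} and \cite{Ima}. Bisatt \cite{Bis} has sufficient
conditions for a tame abelian variety to have constant root number under
quadratic twists.}.
We give a proof that uses none of these results. Its tools are
class field theory, the formal properties of root numbers and Gauss sums
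of characters, and it turns on one identity in a quadratic extension:
\begin{equation}\tag{$*$}\label{star}
  Nu=-1\quad\Longrightarrow\quad \Tr u=N(1+u).
\end{equation}
In words, {\em the trace of an element of norm $-1$ is a norm}.

Following \cite{DD}, an elliptic curve over a local field or a number
field is called {\em lawful\/} if its root number is $+1$ over each
quadratic extension. Here are the two theorems of that paper.

\begin{theorem}\label{global}
Let $K$ be a number field and $E/K$ an elliptic curve. Each of these
properties implies the others:
\begin{enumerate}
\item $E$ is lawful over $K$;
\item $E$ is lawful over every completion of $K$;
\item all finite extensions $F/K$ satisfy $w(E/F)=w(E/K)^{[F:K]}$;
\item $K$ is totally imaginary and has an abelian extension over which
      $E$ has good reduction everywhere;
\item $K$ is totally imaginary, and $\Gal(\bar K_v/K_v)$ acts on $T_p(E)$
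      through an abelian group whenever $p$ is prime and $v\nmid p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{local}
Let $k$ be a finite extension of $\Q_\ell$ and $E/k$ an elliptic curve.
Each of these properties implies the others:
\begin{enumerate}
\item $E$ is lawful over $k$;
\item all finite extensions $F/k$ satisfy $w(E/F)=w(E/k)^{[F:k]}$;
\item $k$ has an abelian extension over which $E$ has good reduction;
\item $\Gal(\bar k/k)$ acts on $T_p(E)$ through an abelian group for one
      (equivalently, every) prime $p\ne\ell$.
\end{enumerate}
\end{theorem}

\noindent
All the difficulty is in the next statement, the Galois counterpart of
Waldspurger's result. A field as a subscript denotes restriction to that
field.

\begin{proposition}\label{main}
Let $k$ be a finite extension of $\Q_\ell$, and let $V$ be an irreducible
continuous representation $\Gal(\bar k/k)\to\SL_2(\C)$. Then
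$w(V_{k'})=-1$ for some quadratic extension $k'/k$.
\end{proposition}

We first reduce the theorems to it. This part is routine, and follows
the outline in \cite{DD}.

\begin{proof}[Proof of Theorem \ref{local}]
$(3)\Leftrightarrow(4)$. If $E$ has good reduction over an abelian
extension $A$, the action on $T_p(E)$ factors through the abelian group
$\Gal(Ak^{\rm nr}/k)$ for every $p\ne\ell$. Conversely, suppose the action
is abelian for one $p$. The image of inertia is a quotient of the virtually
pro-$\ell$ group $\mathcal O_k^*$ and lies in the virtually pro-$p$ group
$\GL_2(\Z_p)$, so it is finite. It therefore acts faithfully on some
$E[p^r]$, and $E$ has good reduction over the abelian extension
$k(E[p^r])$ by N\'eron--Ogg--Shafarevich.

For the rest, recall the following from \cite{RohE} \S\S14, 15, 19.
If $E$ has potentially multiplicative reduction, it is split
multiplicative over some quadratic extension and has root number $-1$
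there. Otherwise $E$ has potentially good reduction. In that case the
complexified dual of $T_p(E)$, twisted by a real power of $|\cdot|$, is a
semisimple representation $V$ of the Weil group with $\det V=1$ and finite
image of inertia, and $w(E/F)=w(V_F)$ for all finite $F/k$.

$(4)\Rightarrow(2)$. The reduction is potentially good by (3), and
$V=\mu\oplus\mu^{-1}$. By (W2) below,
$w(E/F)=\mu(N_{F/k}(-1))=\mu(-1)^{[F:k]}$.

$(2)\Rightarrow(1)$ holds because $w(E/k)=\pm1$.

$(1)\Rightarrow(4)$. The reduction must be potentially good. If the action
is non-abelian, then $V$ is irreducible. Some power of Frobenius is central
in the image and so acts as $\pm1$. Hence $V$ has finite image, and
Proposition \ref{main} contradicts~(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
$(1)\Rightarrow(2)$. By weak approximation, any quadratic extension of
$K_v$ is the completion $K'_v$ of a quadratic extension $K'/K$ in which all
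bad and all infinite places other than $v$ split. Split places contribute
squares and good places contribute 1, so $w(E/K'_v)=w(E/K')=1$.

A real place is not lawful, as $w(E/\C)=-1$, and a complex place is
lawful vacuously. So Theorem \ref{local} gives $(2)\Leftrightarrow(5)$,
$(4)\Rightarrow(2)$ and, on multiplying over all places,
$(2)\Rightarrow(3)$. Clearly $(3)\Rightarrow(1)$.

$(2)\Rightarrow(4)$. For each bad place $v$ choose a finite abelian
extension $A_v/K_v$ over which $E$ has good reduction. Every character of
$K_v^*$ of finite order is the local component of a Hecke character of
finite order (\cite{AT} Ch.~X, Thm.~5). Extend in this way all the
characters of all the $\Gal(A_v/K_v)$. The extended characters cut out an
abelian extension of $K$ whose completions above each bad $v$
contain~$A_v$.
\end{proof}

\subsubsection*{Root numbers}

From now on all fields are finite extensions of $k$. For such a field $K$
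we write $G_K$ for its absolute Galois group, $v_K$ for the normalised
valuation, $\p_K$ for the maximal ideal, $U_K^i=1+\p_K^i$, and $X_K$ for the
group of characters $K^*\to\{\pm1\}$. Characters of $G_K$ are identified
with characters of $K^*$ of finite order, so restriction is composition
with the norm. The {\em level\/} of a character is the least $n\ge0$ such
that it is trivial on $U_K^{n+1}$.

Let $\psi\ne1$ be an additive character of $K$, and put
$\psi_L=\psi\circ\Tr_{L/K}$. We use four standard facts about
$w=\epsilon/|\epsilon|$. The first three are in \cite{Tat} \S\S3.2, 3.4,
and the last is \cite{Del} Lemma 4.16.
\begin{itemize}
\item[(W1)] $w(\,\cdot\,,\psi)$ is multiplicative in direct sums. If $A,B$
are representations of $G_L$ of equal dimension, then
$w(\Ind_L^KA,\psi)/w(\Ind_L^KB,\psi)=w(A,\psi_L)/w(B,\psi_L)$.
\item[(W2)] $w(A,\psi)w(A^*,\psi)=(\det A)(-1)$. If $\det A=1$, then
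$w(A,\psi)$ does not depend on $\psi$.
\item[(W3)] If $\theta$ is a ramified character, then
$\int_{v_K(x)=j}\theta^{-1}(x)\psi(x)\,d^*x$ is a positive multiple of
$w(\theta,\psi)$ for one value of $j$, and is zero for all others.
\item[(W4)] If $\theta$ has level $n\ge1$, choose $c\in K^*$ with
$\theta(1+x)=\psi(cx)$ for $v_K(x)>n/2$. Then
$w(\theta\nu,\psi)=\nu(c)^{-1}w(\theta,\psi)$ for all characters $\nu$ of
level $<n/2$.
\end{itemize}

Let $V$ be as in Proposition \ref{main}. Its restrictions and their
quadratic twists are self-dual of determinant 1, so their root numbers are
signs. Put
$$
  s_K(\chi)=\chi(-1)\,w(V_K)\,w(V_K\otimes\chi)\qquad(\chi\in X_K).
$$
Then $s_K(1)=1$. Taking $A=V_L$ and $B=1\oplus1$ in (W1), and using (W2),
we get
\begin{equation}\label{bc}
  w(V_L)=w(V_K\otimes\Ind_L^K1)\cdot(\det\Ind_L^K1)(-1).
\end{equation}
So for $\chi\ne1$, the sign $s_K(\chi)$ is the root number of $V$ over the
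quadratic extension cut out by $\chi$. We have to show that $s_k$ takes the
value $-1$.

Local Galois groups are soluble, so the image of $V$ in $\PGL_2(\C)$ is
dihedral (we include $C_2\times C_2$), $A_4$ or $S_4$. In the first case
$V$ is induced from a quadratic extension. In the other two it is called
primitive.

\subsubsection*{Induced representations}

Here we show that a sum of the signs $s_k(\chi)$ with positive weights is
zero%
\footnote{The sum was suggested by a principle from the work of G\'erardin
and Li \cite{GL1}: for a representation of the multiplicative group of the
quaternion division algebra, the character is a Fourier transform of the
twisted $\epsilon$-factors. That algebra has no element of trace 0 and norm
$-1$. See \cite{GL2} for related identities between Gauss sums, and
Tunnell \cite{Tun} for another relation between characters and sums of root
numbers. No result of these papers is used.}.
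The argument is the same in every residue characteristic.

\begin{proof}[Proof of Proposition \ref{main} for induced $V$]
Write $V=\Ind_L^k\theta$. Let $\omega$, $N$, $\Tr$ be the quadratic
character, norm and trace of $L/k$, and let $L^1=\ker N$. As $\det V=1$, we
have $\theta|_{k^*}=\omega$. As $V$ is irreducible, Hilbert 90 shows that
$\theta$ is non-trivial on $L^1$. In particular $\theta\chi_L$ is ramified
for every $\chi\in X_k$. By (W3) and (W1), for all large integers $r$,
$$
  \int_{|v_k(Nx)|\le2r}\theta^{-1}(x)\,\chi(-Nx)\,\psi(\Tr x)\,d^*x
  \;=\;a_\chi\,s_k(\chi)\,w(\theta,\psi_L),\qquad a_\chi>0.
$$
Sum over $\chi\in X_k$. Only those $x$ with $-Nx\in k^{*2}$ survive. These
are the products $x=tu$ with $t\in k^*$ and $u\in C=\{u\in L:Nu=-1\}$, each
obtained twice. If $C$ is empty, the sum is zero. Otherwise $C$ is a coset
of the compact group $L^1$, and the sum is a constant multiple of
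$$
  \int_C\theta^{-1}(u)\,J(\Tr u)\,du,\qquad\text{where}\quad
  J(y)=\int_{|v_k(t)|\le r}\omega(t)\psi(ty)\,d^*t
$$
and $du$ is $L^1$-invariant.

Let $y=\Tr u$ with $u\in C$. By \eqref{star} it is a norm, and it is
non-zero because $-1\notin C$. So $\omega(y)=1$, and $v_k(y)$ is bounded
by compactness of $C$. The substitution $t\mapsto t/y$ turns $J(y)$ into
$J(1)$ with the range of $v_k(t)$ shifted by $v_k(y)$. For $r$ large,
independently of $u$, this shift has no effect. Near $v_k(t)=-r$, each
shell $v_k(t)=j$ contributes zero because $\psi$ oscillates. Near
$v_k(t)=r$ we have $\psi(t)=1$, and the shells gained or lost, if any, form
a fundamental domain for $k^*/y^{\Z}$, on which the non-trivial character
$\omega$ integrates to zero.

Thus $J(\Tr u)$ is constant on $C$. Since $\theta$ is non-trivial on $L^1$,
the integral over $C$ vanishes. Hence $\sum_\chi a_\chi s_k(\chi)=0$, and
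some $s_k(\chi)$ is $-1$.
\end{proof}

\subsubsection*{Primitive representations}

Now let the projective image $\bar G$ of $V$ be $A_4$ or $S_4$. We pass to
a cubic extension over which $V$ is induced, and apply \eqref{star} to a
multiple of the element $c$ in (W4)%
\footnote{The passage to a tame cubic extension is the classical way to
treat these representations, see Weil \cite{Wei} and Kutzko \cite{Kut}.
The idea that one field element governs all twists of small level is due to
Deligne \cite{Del} and Deligne--Henniart \cite{DH}.}.

The image of wild inertia is a normal $\ell$-subgroup of $\bar G$ with
metacyclic quotient. So it is the normal Klein four-group $P$, and
$\ell=2$. Let
\begin{itemize}
\item $F$ be the fixed field of $P$, a tame $C_3$- or $S_3$-extension of $k$;
\item $M$ be the cubic extension of $k$ fixed by a Sylow 2-subgroup of $\bar G$;
\item $L$ be the quadratic extension of $M$ fixed by a cyclic subgroup of
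index 2 in that Sylow subgroup.
\end{itemize}
The extension $F/M$ is tame of degree at most 2, hence unramified. Finite
abelian subgroups of $\SL_2(\C)$ are cyclic, so $V_F$ is irreducible.
Therefore $V_M=\Ind_L^M\theta$ and $V_F=\Ind_{LF}^F\theta_{LF}$ for some
character $\theta$. From here on $\omega$, $N$, $\Tr$, $L^1$ and
$z\mapsto\bar z$ refer to $L/M$. As before, $\theta|_{M^*}=\omega$.

Let $n$ be the level of $\theta$ and $m$ that of $\omega$. Levels do not
change in unramified extensions, and $\omega_F$ is a non-trivial character
of $P$, so $m\ge1$. For a uniformiser $\pi$ of $L$ we have
(\cite{Ser} IV \S1, V \S3)
\begin{equation}\label{ram}
\begin{aligned}
  &v_L(\pi-\bar\pi)=m+1, &\qquad
  &\Tr\p_L^i=\p_M^{\lfloor(i+m+1)/2\rfloor}\quad(i\in\Z),\\
  &NU_L^m\subset U_M^m, &
  &NU_L^{m+1+2j}=U_M^{m+1+j}\quad(j\ge0).
\end{aligned}
\end{equation}

\begin{lemma}\label{levels}
The integer $m$ is odd. The character $\theta$ is trivial on
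$L^1\cap U_L^{2m+1}$ but not on $L^1\cap U_L^{2m}$. In particular $n\ge2m$.
\end{lemma}

\begin{proof}
The three non-trivial characters of $P$ are conjugate under $\bar G$, so
all have level $m$. One is $\omega_F$, and the other two add up to
$\Ind_{LF}^F\theta_{LF}^2$. By the formula for the conductor of an induced
representation, $\theta_{LF}^2$ has conductor exponent $2(m+1)-(m+1)$.
So $\theta^2$ has level $m$. It is trivial on $M^*$, and
$U_L^{2j}=U_M^jU_L^{2j+1}$ for $j\ge1$, so $m$ is odd.

Every $h\in L^1$ is of the form $z/\bar z$, and then
$\theta(h)=\theta^2(z)$ because $\theta(z\bar z)=1$. Writing $z=a+b\pi$
with $a,b\in M$, we find $v_L(h-1)=m+v_L(b\pi)-v_L(z)$. So for $i\ge1$ we
have $h\in U_L^{m+i}$ if and only if $z\in M^*U_L^i$. Take $i=m$ and
$i=m+1$.
\end{proof}

A quadratic twist of $V$ has the same $F$, $M$, $L$ and $m$, but may have a
different~$n$.

\begin{lemma}\label{twist}
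Some twist of $V$ by an element of $X_k$ has $n\le3m$.
\end{lemma}

\begin{proof}
Suppose $x\in U_L^{3m+1}$ and $Nx=t^2$ with $t\in M$. By \eqref{ram},
$(t-1)(t+1)\in\p_M^{2m+1}$, so we may choose the sign of $t$ to have
$t\in U_M^{m+1}$. Then $x/t\in L^1\cap U_L^{2m+1}$, and
$\theta(x)=\omega(t)\theta(x/t)=1$ by Lemma \ref{levels}. So
$Nx\mapsto\theta(x)$, for $x\in U_L^{3m+1}$, defines a character on a
subgroup of $M^*/M^{*2}$. Extend it to $\chi\in X_M$.

In Galois terms, $\theta=\chi$ on the upper ramification group
$$
  \Gamma=G_L^{3m+1}=G_M^{2m+1/2}=G_F^{2m+1/2},
$$
which is normal in $G_k$ as $F/k$ is Galois. Since
$V_L=\theta\oplus\theta^{-1}$, the group $\Gamma$ acts on $V$ by the scalar
$\chi$, and so $\chi|_\Gamma$ is invariant under conjugation by $G_k$.
It follows that $\chi_0=\det\Ind_M^k\chi\in X_k$ restricts to
$\chi^3=\chi$ on $\Gamma$. Hence $\Gamma$ acts trivially on
$V\otimes\chi_0$.
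\end{proof}

The condition $s_k=1$ says that $\chi(-1)w(V\otimes\chi)$ is constant on
$X_k$. So if it holds for $V$, it holds for all quadratic twists of $V$.

\begin{lemma}\label{cubic}
If $s_k=1$, then $s_M(\chi_M)=1$ for all $\chi\in X_k$.
\end{lemma}

\begin{proof}
It suffices to prove $w(V_M)=w(V)$, since the same then holds for
$V\otimes\chi$, and $\chi_M(-1)=\chi(-1)^3$. Let $k'$ be the fixed field of
$A_4$; it is tame of degree at most 2 over $k$, hence unramified.
Let $\alpha$ be a cubic character of $\Gal(F/k')$, and put
$V_i=V_{k'}\otimes\alpha^i$ for $i=0,\pm1$. These are irreducible with
distinct determinants, and $w(V_1)w(V_{-1})=1$ by (W2). If $k'=k$, then
$\Ind_M^k1=1\oplus\alpha\oplus\alpha^{-1}$ and we are done by~\eqref{bc}.

Otherwise $\Ind_M^k1=1\oplus\Ind_{k'}^k\alpha$, so \eqref{bc} and (W1) give
$w(V_M)=w(V)w(V_1)$. In particular $w(V_1)=\pm1$. Also $w(V_0)=1$ by
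hypothesis. Let $A/k'$ be the quartic extension fixed by a subgroup
$C_3\subset A_4$. Then $V_A=\beta\oplus\beta^{-1}$, where $\beta$ has
order~6 and is chosen so that $\beta^2=\alpha_A$. By Frobenius reciprocity,
$$
  \Ind_A^{k'}\beta=V_0\oplus V_1,\qquad
  \Ind_A^{k'}\beta\alpha_A=V_{-1}\oplus V_1,
$$
so $w(V_1)=w(\beta)/w(\beta\alpha_A)$ by (W1). Now $\alpha_A$ has level 0,
while $\beta$ has positive level because the image of wild inertia contains
$-1\in\SL_2(\C)$. By (W4) the sign $w(V_1)$ is a cube root of unity, so it
is 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} for primitive $V$]
Suppose that $s_k=1$. By Lemma \ref{twist} we may assume $n\le3m$. Fix an
additive character $\psi$ of $M$ that is trivial on $\p_M$ but not on
$\mathcal O_M$. By \eqref{ram}, $\psi_L$ is trivial on $\p_L^{1-m}$ but not
on $\p_L^{-m}$. So the element $c\in L^*$ attached to $\theta$ and $\psi_L$
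in (W4) has $v_L(c)=-(n+m)$. Put $\gamma=-Nc$. By (W1) and (W4),
\begin{equation}\label{lin}
  s_M(\chi)=\chi(\gamma)\qquad
  \text{if $\chi\in X_M$ and $\chi_L$ has level $<n/2$.}
\end{equation}
The unramified quadratic character of $M$ comes from $k$, so by Lemma
\ref{cubic} the valuation $v_M(\gamma)=-(n+m)$ is even. By Lemma
\ref{levels}, $n$ is then odd and $n>2m$. As $NU_L^{m+1}=U_M^{m+1}$, it
follows that \eqref{lin} applies to every $\chi\in X_M$ of level $\le m$.

\smallskip
{\em Step 1: $\gamma\in M^{*2}U_M^{m+1}$.}
For $x\in LF$ of valuation $>n/2$ we have
$N_{LF/L}(1+x)\equiv1+\Tr_{LF/L}x\bmod\p_L^{n+1}$, so the same $c$ serves in
(W4) for $\theta_{LF}$. Hence $s_F(\xi)=\xi(\gamma)$ for all $\xi\in X_F$
of level $\le m$. The root numbers of $V$ over $k$-conjugate fields are
equal, so $s_F$ is $\Gal(F/k)$-invariant. Therefore
$\sigma\gamma\in\gamma F^{*2}U_F^{m+1}$ for all $\sigma\in\Gal(F/k)$. Take
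$\sigma$ of order 3. Then
$$
  N_{M/k}\gamma=\gamma\cdot\sigma\gamma\cdot\sigma^2\gamma
  \;\in\;\gamma M^{*2}U_M^{m+1};
$$
this is immediate if $F=M$, and otherwise follows from
$\sigma\gamma\cdot\sigma^2\gamma=N_{F/M}(\sigma\gamma)$.

Let $\chi\in X_M$ have level $\le m$. The character
$\chi'=\chi\circ N_{M/k}$ comes from $k$, and it has level $\le m$ because
$N_{M/k}U_M^{m+1}\subset M\cap U_F^{m+1}=U_M^{m+1}$. So by \eqref{lin} and
Lemma \ref{cubic},
$$
  \chi(\gamma)=\chi'(\gamma)=s_M(\chi')=1.
$$
These $\chi$ are all the characters of $M^*/M^{*2}U_M^{m+1}$, which proves
the claim.

\smallskip
{\em Step 2: an element of norm $-1$.}
By Step 1 and \eqref{ram}, we can multiply $c$ by an element of $U_L^{m+1}$
to arrange that $Nc=-b^2$ with $b\in M^*$. Since $n\le3m$, we have $2m>n/2$
and $c\,\p_L^{m+1}\p_L^{2m}\subset\p_L^{1-m}$. So the new $c$ still
satisfies
\begin{equation}\label{add}
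  \theta(z)=\psi\bigl(\Tr(cz)-\Tr c\bigr)\qquad(z\in U_L^{2m}).
\end{equation}
On $U_M^m\subset U_L^{2m}$ this reads $\omega(1+x)=\psi(x\Tr c)$, whence
$v_M(\Tr c)=-m$. The element $u=c/b$ has norm $-1$, and \eqref{star} gives
$$
  v_L(1+u)=v_M(\Tr u)=-m+\tfrac{n+m}2\le m.
$$

Take any $h\in L^1\cap U_L^{2m}$. Then $uh$ also has norm $-1$, so by
\eqref{star} again
$$
  t:=\frac{\Tr(ch)}{\Tr c}=\frac{N(1+uh)}{N(1+u)}
   =N\Bigl(1+\frac{u(h-1)}{1+u}\Bigr)\;\in\;NU_L^m\subset U_M^m.
$$
Both $h$ and $t$ lie in $U_L^{2m}$, and $\Tr(ch)=\Tr(ct)$. By \eqref{add},
$\theta(h)=\theta(t)=\omega(t)$, and this is 1 because $t$ is a norm.
So $\theta$ is trivial on $L^1\cap U_L^{2m}$, contrary to
Lemma~\ref{levels}.
\end{proof}

\end{document}
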